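\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\OP}{O_{\P}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1.}}

\begin{document}

\title[Graph density of Hawkes systems]{Minimax estimates for the graph density of mean-field Hawkes systems}
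\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system of $N$ Hawkes processes on a hidden Erd\H{o}s--R\'enyi graph introduced by Delattre and Fournier.
They estimated the edge probability at the rate $N^{1/2}/m+N^{-1/2}$, up to a small loss, where $m$ is the mean number of events per individual, and conjectured that this rate is almost optimal.
For unknown bounded kernels with a given bounded support, we show that the answer depends on $m$.
In the subcritical case the minimax rate is $\min\{1,\,N^{1/2}/m+N^{-1/2},\,N/m+1/N\}$ for every time horizon, so the conjectured rate is optimal exactly when $m\lesssim N^{3/2}$.
In the supercritical case it is optimal for $m\le N^{2-\varepsilon}$, while for $m\ge 2N^2$ the minimax rate is $1/N$, as if the graph were observed.
The faster subcritical estimator combines a time filter of mean zero with a deconvolution.
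The faster supercritical estimator uses the fact that degrees are integers.
The lower bounds are proved for the interacting system itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

We study how accurately the density of a hidden interaction graph can be estimated in the mean-field Hawkes system of~\cite{DF}.
There are $N$ individuals, and $j$ influences $i$ when $G_{ij}=1$, where $(G_{ij})_{1\le i,j\le N}$ are i.i.d.\ Bernoulli variables with parameter $p$.
Given $G$, the counting processes $Z^1,\dots,Z^N$ start from zero, have no common jumps, and have intensities
\begin{equation}\label{e:model}
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N G_{ij}\int_{[0,t)}\varphi(t-s)\,dZ^j_s\,.
\end{equation}
We observe $Z=(Z^1,\dots,Z^N)$ on $[0,T]$ and want to estimate $p$.
The graph $G$, the baseline $\mu>0$ and the kernel $\varphi\ge0$ are unknown.

Put $\psi=p\varphi$ and $a=\int\psi$.
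As $N\to\infty$, each $Z^i$ approaches a Poisson process whose intensity $h$ and mean number of events $m$ are given by
\begin{equation}\label{e:h}
h(t)=\mu+\int_0^t\psi(t-s)h(s)\,ds\,,\qquad m=m_T=\int_0^Th(t)\,dt\,.
\end{equation}
The number $m$ grows linearly in $T$ in the \emph{subcritical} case $a<1$, and exponentially in the \emph{supercritical} case $a>1$.
The limit depends on $(p,\varphi)$ only through $\psi$.
Hence $p$ must be read from the deviations from the mean-field limit.

\subsection{Background}\label{s:background}

The mean-field limit of Hawkes processes was established in~\cite{DFH}.
Delattre and Fournier~\cite[Corollary 4 and Theorem 6]{DF} then estimated $p$ from the dispersion of the event counts across individuals.
In both cases their precision is
\begin{equation}\label{e:DF}
\frac{\sqrt N}{m}+\frac1{\sqrt N}\,,
\end{equation}
up to an arbitrarily small power of $m$ when $\varphi$ decays fast.
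On the basis of a Gaussian toy model, they expressed the belief that~\eqref{e:DF} is almost optimal.

Liu~\cite{Liu1} extended the method to a partially observed population, and central limit theorems were proved in~\cite{Liu2,LXZ}.
Chevallier, L\"ocherbach and Ost~\cite{CLO} obtained the analogue of~\eqref{e:DF}, up to a logarithm, for binary Markov chains.
They studied optimality in binomial mixture models and stated it as an open problem for their interacting model.
For the same chains, Chevallier and Ost~\cite{CO} related the lagged covariance matrix to the adjacency matrix and used it to detect communities.
To our knowledge, for the system~\eqref{e:model} there has been neither a lower bound of order~\eqref{e:DF} nor an estimator faster than $N^{-1/2}$.

Our approach comes from a different problem.
Bayraktar and Zhou~\cite{BZ} estimated a smooth graphon from interacting diffusions, building on~\cite{DMH,Joh}.
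Their estimator has three stages.
A time filter of mean zero removes the static part of the dynamics.
A deconvolution by an estimated quantity, protected by a cutoff, undoes the mean-field averaging.
A ratio of $L^2$ norms then cancels the unknown interaction force.
We carry this scheme over to~\eqref{e:model}.

\subsection{Our contributions and organization of the paper}\label{s:contribute}

For bounded kernels supported in $[0,1]$, Theorems~\ref{t:main} and~\ref{t:lower} give the following minimax rates, up to constants.
Here $\varepsilon>0$ is arbitrary.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
events per individual & subcritical & supercritical\\ \hline
$m\le\sqrt N$ & $1$ & $1$\\
$\sqrt N\le m\le N$ & $\sqrt N/m$ & $\sqrt N/m$\\
$N\le m\le N^{3/2}$ & $1/\sqrt N$ & $1/\sqrt N$\\
$N^{3/2}\le m<2N^2$ & $N/m$ & $1/\sqrt N$ if $m\le N^{2-\varepsilon}$\\
$m\ge2N^2$ & $1/N$ & $1/N$
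\end{tabular}
\end{center}
Thus~\eqref{e:DF} is optimal for short and moderate horizons and is not optimal for long ones.
The transition exponent is $3/2$ in the subcritical case and $2$ in the supercritical case.
We do not determine the supercritical rate inside the transition window, that is, for $m=N^{2-o(1)}$ with $m<2N^2$.

Section~\ref{s:model} defines the estimators and states the upper bounds.
Section~\ref{s:main} deduces these bounds from four lemmas, which are proved in Section~\ref{s:proof-upper}.
Section~\ref{s:minimax} contains the lower bounds.
As in~\cite{BZ}, they rest on Le Cam's two-point method.
The difficulty here is that each hypothesis is a mixture of interacting systems over $2^{N^2}$ graphs.
Section~\ref{s:proof-lower} compares two such mixtures by deleting about one edge from each row, with signed weights.
The appendices give the intuition, the technical proofs, and an extension to kernels with unbounded support.

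\section{Model and estimators}\label{s:model}

\subsection{Setting, notation and assumptions}\label{s:setting}

We take $\vartheta=(\mu,\psi,p)$ as the parameter, so that $\varphi=\psi/p$.
Throughout, $L\ge3$ is fixed, $T\ge1$, and $N$ is large.

\begin{condition}\label{cd:main}
We have $\mu\in[1/L,L]$ and $p\in[1/L,1-1/L]$.
The function $\psi$ is measurable and $0\le\psi\le L\,1_{[0,1]}$.
Moreover, one of the following holds.
\begin{enumerate}
\item $1/L\le a\le1-1/L$. We then write $\vartheta\in\Theta_-(L)$.
\item $a\ge1+1/L$. We then write $\vartheta\in\Theta_+(L)$, and define $\alpha>0$ by $\int e^{-\alpha t}\psi(t)\,dt=1$.
\end{enumerate}
\end{condition}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $L$, and on $\varepsilon$ or a moment order $q$ when these appear.
We write $Y=\OP(r)$ if
\[
\lim_{x\to\infty}\limsup_{N\to\infty}\,\sup\P_\vartheta(|Y|>xr)=0\,,
\]
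where the supremum runs over the $\vartheta$ and $T$ under consideration.
An event has \emph{overwhelming probability} if its complement has probability $O(N^{-q})$ for every $q$.

For vectors, $|\cdot|$ is the Euclidean norm, $|\cdot|_1$ is the $\ell^1$ norm, and $\bar x=N^{-1}\sum_ix_i$.
For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.
For functions, $\check f(u)=f(-u)$ and $\psi^{*0}=\delta_0$.
Let $e_1,\dots,e_N$ be the standard basis, let $\one=\sum_je_j$, and put
\[
\ee=N^{-1/2}\one\,,\qquad J=\ee\ee^\top\,,\qquad\Pi=I-J\,.
\]
With $B=G/(Np)$, the system~\eqref{e:model} reads
\begin{equation}\label{e:B}
\lambda_t=\mu\one+BX_t\,,\qquad X_t=\int_{[0,t)}\psi(t-s)\,dZ_s\,.
\end{equation}
For any deterministic matrix $B$ with nonnegative entries, \eqref{e:B} defines a unique nonexplosive process~\cite{DFH}, whose law we denote by $\P_B$.
We set
\[
\Xi=B-J\,,\qquad\Lambda_t=\int_0^t\lambda_s\,ds\,,\qquad M=Z-\Lambda\,,\qquad\omega=\frac{1-p}{p}\,.
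\]
The martingales $M^j$ are orthogonal.
For predictable $f_j$ and $q\ge2$, Kunita's inequality~\cite[Theorem 4.4.23]{App} states that
\begin{equation}\label{e:kunita}
\E\Big|\sum_j\int f_j\,dM^j\Big|^q\lesssim\E\Big(\sum_j\int f_j^2\lambda^j\,dt\Big)^{q/2}+\E\sum_j\int|f_j|^q\lambda^j\,dt\,.
\end{equation}

Let $\delta_N=N^{-1/2}\log N$.
We call $B$ \emph{regular} if $0\le B_{ij}\le2L/N$, all its row and column sums lie within $\delta_N$ of $1$, and $\|\Xi\|\le C_0N^{-1/2}$.
Suppose that the entries of $NB$ are independent, have mean $1$ and lie in $[0,2L]$.
Then $B$ is regular with overwhelming probability for a suitable $C_0=C_0(L)$, by Hoeffding's inequality and the operator norm bound~\cite[Theorem 4.4.5]{Ver}.
For regular $B$ the intensities stay close to the mean-field intensity.

\begin{lemma}\label{l:mf}
We have $h(t)\asymp1$ on $\Theta_-(L)$ and $h(t)\asymp e^{\alpha t}$ on $\Theta_+(L)$.
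Let $B$ be regular and $m\le2N^2$.
Then under $\P_B$, for all $q\ge2$, $t\le T$ and $i$,
\begin{gather*}
\|\lambda^i_t-h(t)\|_{L^q}\lesssim\frac{h(t)\log^2N}{\sqrt N}\,,\qquad\|1/\lambda^i_t\|_{L^q}\lesssim\frac1{h(t)}\,,\\
\|X^i_t-(h(t)-\mu)\|_{L^q}\lesssim\sqrt{h(t)}+\frac{h(t)\log^2N}{\sqrt N}\,.
\end{gather*}
\end{lemma}

The proof is in Appendix~\ref{s:technical}.
In particular $m\asymp T$ on $\Theta_-(L)$ and $m\asymp e^{\alpha T}$ on $\Theta_+(L)$.

\subsection{Plug-in estimators}\label{s:plugin}

The first two constructions are for the subcritical case, where we put $\ell=\mu/(1-a)$.
The third is for the supercritical case.

\subsubsection*{Time filtering}
Suppose $T\ge16$.
Let $H=T/4$, $W_1=(H,2H]$ and $W_2=(3H,4H]$.
We call $(i,t)$ a \emph{point} if $Z^i$ jumps at time $t$.
For $k=1,2$, let $\hat v^{(k)}_i$ be the number of jumps of $Z^i$ in $W_k$ divided by $H$.
Let $\hat\ell$ be the average of the coordinates of $\hat v^{(1)}$.

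For a bounded $f$ supported in $[-1,1]$, let $f^\circ$ be the $H$-periodic function equal to $f-H^{-1}\int f$ on $[-H/2,H/2)$.
It has mean zero over every period.
Define
\[
\hat C^{(k)}_{ij}(f)=\frac1H\sum f^\circ(t-s)\,,
\]
where the sum runs over all $t,s\in W_k$ such that $(i,t)$ and $(j,s)$ are distinct points.
We use two measures of heterogeneity,
\begin{align*}
\hat V_1&=\big\langle\Pi\hat v^{(1)},\Pi\hat v^{(2)}\big\rangle\,,\\
\hat V_2&=\big\langle\Pi\hat C^{(1)}(1_{(0,1]})\Pi,\ \Pi\hat C^{(2)}(1_{(0,1]})\Pi\big\rangle_F\,.
\end{align*}
The first is a split-sample version of the spatial variance in~\cite{DF}.
Put $\hat V=\hat V_1$ if $T\le N^{3/2}$, and $\hat V=\hat V_2$ otherwise.

\subsubsection*{Deconvolution}
Let $\hat\gamma(f)=\ee^\top\hat C^{(1)}(f)\ee/\hat\ell$ and $n=\lceil\min\{N,\sqrt T\}\rceil$.
Let $\mathcal S_n\subset L^2(0,1)$ be the space of step functions on $n$ equal intervals, extended by zero outside $(0,1]$.
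Define an operator $\hat\cT$ on $\mathcal S_n$ by
\[
\langle f,\hat\cT g\rangle=\langle f,g\rangle+\hat\gamma(f*\check g)\,.
\]
If $\hat\cT$ is invertible and $\|\hat\cT^{-1}\|\le8$, put $\hat a=\hat\gamma(\hat\cT^{-1}1_{(0,1]})$.
Otherwise put $\hat a=1/2$.
This is an empirical version of the Wiener--Hopf equation for Hawkes processes~\cite{BM}, applied to the aggregated events.

\subsubsection*{Lattice correction}
As in~\cite{DF}, let
\[
\hat\omega_t=\frac{|\Pi Z_t|^2-N\bar Z_t}{\bar Z_t^2}\,,\qquad\tilde p_t=\frac1{1+\max\{\hat\omega_t,0\}}\,.
\]
Let $\sigma$ be the first time at which $\bar Z_t=N^2$, and put
\[
\Phi(x)=\Big|\frac1N\sum_{j=1}^N\exp\big(2\pi\ii xZ^j_\sigma/N\big)\Big|\,.
\]
Statistics of this kind were used by Kendall~\cite{Ken} to look for a hidden unit of measurement.
Following Le Cam's discretization device~\cite{LC}, let $x_0$ be a multiple of $N^{-1/2}$ nearest to $\tilde p_\sigma$.
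Define
\begin{equation}\label{e:lattice}
p^*=x_0+\frac{\log\Phi(x_0+N^{-1/2})-\log\Phi(x_0-N^{-1/2})}{8\pi^2\hat\omega_\sigma\sqrt N}\,.
\end{equation}

\subsubsection*{Main estimators and their convergence}
Our estimators are
\[
\hat p_-=\frac{\hat a^2\hat\ell^2}{\hat a^2\hat\ell^2+\hat V}\,,\qquad
\hat p_+=\begin{cases}\tilde p_T\,,&\sigma>T\,,\\ p^*\,,&\sigma\le T\,.\end{cases}
\]
Both are projected onto $[0,1]$, and are set to $1/2$ when they are undefined.
The rates are
\begin{gather*}
r_0=\min\Big\{1,\frac{\sqrt N}m+\frac1{\sqrt N}\Big\}\,,\qquad r_-=\min\Big\{r_0,\frac Nm+\frac1N\Big\}\,,\\
r_+=\begin{cases}r_0\,,&m<2N^2\,,\\1/N\,,&m\ge2N^2\,.\end{cases}
\end{gather*}

\begin{theorem}[Main theorem]\label{t:main}
Uniformly over $T\ge1$, we have $\hat p_--p=\OP(r_-)$ on $\Theta_-(L)$, and $\hat p_+-p=\OP(r_+)$ on $\Theta_+(L)$.
\end{theorem}

\begin{remark}
The estimators do not use $\mu$, $\psi$, $\alpha$ or $L$, and no smoothness of $\psi$ is required.
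They do use the sign of $a-1$; a test for it is given in~\cite[Proposition 7]{DF}.
Any known bound on the support of $\psi$ reduces to $[0,1]$ by a change of time unit.
The constants for $p^*$ are large, since $\Phi(p)$ is asymptotically at most $e^{-\pi^2}$ by Lemma~\ref{l:Phi}.
\end{remark}

\section{Convergence of estimators}\label{s:main}

\subsection{Error bounds for the auxiliary statistics}\label{s:estimates}

\subsubsection*{Subcritical case}
The two statistics $\hat V_1$ and $\hat V_2$ have the same limit but different errors.

\begin{lemma}\label{l:V}
On $\Theta_-(L)$ and for $T\ge\sqrt N$, we have $\hat\ell=\ell+\OP(N^{-1}+T^{-1/2})$ and
\[
\hat V_1=a^2\ell^2\omega+\OP\Big(\frac{\sqrt N}T+\frac1{\sqrt N}\Big)\,,\qquad
\hat V_2=a^2\ell^2\omega+\OP\Big(\frac NT+\frac1N\Big)\,.
\]
\end{lemma}

\begin{lemma}\label{l:a}
On $\Theta_-(L)$ and for $T\ge\sqrt N$, we have $\hat a=a+\OP(N^{-1}+T^{-1/2})$.
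\end{lemma}

\subsubsection*{Supercritical case}
Here we let the system run for all times, so that $\sigma$, $\Phi$ and $p^*$ are defined whatever the value of $T$.

\begin{lemma}\label{l:omega}
The following hold on $\Theta_+(L)$.
\begin{enumerate}
\item If $m\ge2N^2$, then $\sigma\le T$ with overwhelming probability.
\item If $\sqrt N\le m\le2N^2$, then $\hat\omega_T=\omega+\OP(r_0)$.
\item $\hat\omega_\sigma=\omega+\OP(N^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:Phi}
Fix $A>0$.
On $\Theta_+(L)$, uniformly over deterministic $x$ with $|x-p|\le AN^{-1/2}$,
\[
\log\Phi(x)=-2\pi^2\big(p^2+(1-p)^2\big)-2\pi^2\omega N(x-p)^2+\OP(N^{-1/2})\,.
\]
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $m\lesssim\sqrt N$, the rates are of order one and there is nothing to prove.

\step{1}
Let $\vartheta\in\Theta_-(L)$.
By the inequality of arithmetic and geometric means, $T^{-1/2}$ is at most $\sqrt N/T+1/\sqrt N$ and at most $N/T+1/N$.
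The choice of $\hat V$ selects the smaller of these two errors, up to a constant.
Lemmas~\ref{l:V} and~\ref{l:a} therefore give
\[
(\hat a,\hat\ell,\hat V)=(a,\ell,a^2\ell^2\omega)+\OP(r_-)\,.
\]
The function defining $\hat p_-$ takes the value $1/(1+\omega)=p$ at $(a,\ell,a^2\ell^2\omega)$.
It is Lipschitz on a neighborhood of this point, uniformly in $\vartheta$.
This proves the first claim.

\step{2}
Let $\vartheta\in\Theta_+(L)$.
Lemma~\ref{l:omega}(3) gives $x_0-p=\OP(N^{-1/2})$.
Outside an event of arbitrarily small probability, $x_0$ therefore belongs to a deterministic set of bounded cardinality.
So Lemma~\ref{l:Phi} applies at $x_0\pm N^{-1/2}$, and the numerator in~\eqref{e:lattice} equals
\[
-8\pi^2\omega\sqrt N(x_0-p)+\OP(N^{-1/2})\,.
\]
It follows that
\[
p^*-p=(x_0-p)(1-\omega/\hat\omega_\sigma)+\OP(1/N)=\OP(1/N)\,.
\]
If $m\ge2N^2$, then $\hat p_+$ is given by $p^*$ with overwhelming probability.
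If $m<2N^2$, both $p^*$ and $\tilde p_T$ have error $\OP(r_0)$.
\end{proof}

\section{Minimax analysis}\label{s:minimax}

Let $\TV(\vartheta,\vartheta')$ be the total variation distance between the laws of $(Z_t)_{t\le T}$ under $\vartheta$ and $\vartheta'$, with the graph integrated out.
The main estimate concerns a change of $p$ by $1/N$ that leaves the mean-field limit unchanged.

\begin{lemma}\label{l:step}
Fix $\varepsilon\in(0,1)$.
Let $\vartheta=(\mu,\psi,p)$ and $\vartheta'=(\mu,\psi,p-1/N)$.
\begin{enumerate}
\item If $\vartheta\in\Theta_-(L)\cup\Theta_+(L)$ and $\sqrt N\le m\le N$, then $\TV(\vartheta,\vartheta')\lesssim mN^{-3/2}$.
\item If $\vartheta\in\Theta_-(L)$ and $N\le m\le N^2$, then $\TV(\vartheta,\vartheta')\lesssim N^{-1/2}+mN^{-2}$.
\item If $\vartheta\in\Theta_+(L)$ and $N\le m\le N^{2-\varepsilon}$, then $\TV(\vartheta,\vartheta')\lesssim N^{-1/2}$.
\end{enumerate}
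\end{lemma}

The proof occupies Section~\ref{s:proof-lower}.
The lemma yields a lower bound at every parameter.

\begin{theorem}\label{t:lower}
Fix $\varepsilon\in(0,1)$.
There are $c>0$ and $N_0$, depending only on $L$ and $\varepsilon$, such that the following holds for $N\ge N_0$ and $T\ge1$.
Let $\vartheta\in\Theta_\pm(L)$, and in the supercritical case assume that $m\notin(N^{2-\varepsilon},2N^2)$.
Then there is $\vartheta'=(\mu,\psi',p')\in\Theta_\pm(2L)$ with $|p-p'|\ge2cr_\pm$ and $\TV(\vartheta,\vartheta')\le1/2$.
Consequently, every estimator $\hat p$ based on $(Z_t)_{t\le T}$ satisfies
\[
\max\big\{\P_\vartheta(|\hat p-p|\ge cr_\pm),\ \P_{\vartheta'}(|\hat p-p'|\ge cr_\pm)\big\}\ge\frac14\,.
\]
\end{theorem}

\begin{proof}
Write $r=r_\pm$.
Since $\TV$ is nondecreasing in $T$, and $r=1$ for $m\le\sqrt N$, we may assume that $m\ge\sqrt N$.

\step{1}
Keep $\mu$ and $\varphi$, and replace $p$ by $p'=p+c_1/N$, so that $\psi'=\psi p'/p$.
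The law of $Z$ given $G$ does not change.
The two laws of $G$ have relative entropy $O(c_1^2)$.
For small $c_1$, Pinsker's inequality gives $\TV\le1/2$.
This settles every case in which $r\lesssim1/N$.

\step{2}
In the remaining cases Lemma~\ref{l:step} applies, and each of its three bounds is of order $1/(Nr)$.
We use it with $2L$ in place of $L$.
Let $j=\lfloor c_2Nr\rfloor$ with $c_2\le1/(2L)$, and let $\vartheta'=(\mu,\psi,p-j/N)$.
The triangle inequality gives $\TV(\vartheta,\vartheta')\lesssim c_2$, so $\TV\le1/2$ for small $c_2$.
If $j\ge1$, then $j/N\ge c_2r/2$.
If $j=0$, then $r<1/(c_2N)$ and Step 1 applies.

Finally, the events $\{|\hat p-p|<cr\}$ and $\{|\hat p-p'|<cr\}$ are disjoint.
The two probabilities in the statement therefore add up to at least $1-\TV\ge1/2$.
\end{proof}

\begin{remark}
In both steps $\psi'\ge\psi$, so the rate at $\vartheta'$ is at most the rate at $\vartheta$.
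Also, $\psi'$ is a multiple of $\psi$, so smoothness assumptions on the kernel do not improve the rates.
In Step 2 we even have $\psi'=\psi$, so that bound holds when $\mu$ and $\psi$ are known.
\end{remark}

\section{Proofs for Section~\ref{s:estimates}}\label{s:proof-upper}

Let $K_i=\sum_jG_{ij}$ and $y=\Pi\Xi\one$, so that $y_i=(K_i-\bar K)/(Np)$.
Elementary moment computations for independent Bernoulli variables give
\begin{equation}\label{e:graph}
\begin{gathered}
|y|^2=\omega+\OP(N^{-1/2})\,,\qquad\sum_i|y_i|^3=\OP(N^{-1/2})\,,\\
\|\Xi\|_F^2=\omega+\OP(1/N)\,,\qquad\epsilon_G:=N^{-1}+|\ee^\top\Xi\ee|=\OP(1/N)\,.
\end{gathered}
\end{equation}
Unless we say otherwise, we condition on $G$ and assume that $B$ is regular.

\subsection{Proof of Lemmas~\ref{l:V} and~\ref{l:a}}

Put $b=1+\delta_N$ and $\varrho=1-1/(2L)$.
For large $N$ we have $\|B\|\le1+\|\Xi\|\le b$ and $ab\le\varrho$.

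\begin{proof}[Proof of Lemma~\ref{l:V}]
We use the cluster representation of Hawkes and Oakes~\cite{HO}.
Immigrants of each type arrive on $(0,\infty)$ at rate $\mu$.
A point $(j,s)$ has a Poisson family of children $(i,t)$ with intensity $B_{ij}\psi(t-s)$.
Letting the immigrants arrive on all of $\R$ gives a stationary point process $\cZ$ on $E=\{1,\dots,N\}\times\R$.
Its vector of intensities is $v=\mu(I-aB)^{-1}\one$, and $v_i\lesssim1$.

\step{1}
We reduce to independent stationary windows.
For $W_1$, keep the clusters started in $(0,2H]$ and add independent clusters started in $(-\infty,0]$.
For $W_2$, keep those started in $(2H,4H]$ and add a further independent family started in $(-\infty,2H]$.
The two resulting configurations are independent, and each is distributed as $\cZ$ on its window.

They differ from the observed ones only by points born more than $H$ after their immigrant ancestor.
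Such points have generation at least $H$, so their expected number is $O(NH\varrho^H)=o(1)$.
We may therefore assume that the statistics of the two windows are i.i.d.\ and computed from $\cZ$.

\step{2}
We bound the variances.
Give $E$ the product of the counting and Lebesgue measures.
Let $f$ on $E$ and $F$ on $E^2$ be bounded and compactly supported.
Assume that $F((i,t),(j,s))$ integrates to zero in $t$, and also in $s$, when the other variables are fixed.
We claim that
\begin{equation}\label{e:var}
\Var\sum_{x\in\cZ}f(x)\lesssim\|f\|_2^2\,,\qquad\Var\sum_{x\ne x'\in\cZ}F(x,x')\lesssim\|F\|_2^2\,.
\end{equation}

A cluster $\mathfrak c$ can be generated from a Galton--Watson tree with Poisson$(\varrho)$ offspring, whose size has all moments.
Put the root at the immigrant.
Put each child of a vertex located at $(j,s)$ at $(i,t)$ with density $B_{ij}\psi(t-s)/\varrho$.
With the remaining probability, erase the child and its descendants.
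This density is bounded, and its integral in either of $(i,t)$ and $(j,s)$ is at most one.

Let $\mathsf Q$ be the intensity measure of the Poisson process of clusters.
Given the tree, the location of each vertex has $\mathsf Q$-density at most $\mu$.
The locations of two distinct vertices have a bounded joint density: one of the two is not an ancestor of the other, and we generate that one last.
Hence
\begin{equation}\label{e:cluster}
\int|\mathfrak c|\sum_{x\in\mathfrak c}f(x)^2\,d\mathsf Q\lesssim\|f\|_2^2\,,\qquad
\int|\mathfrak c|^2\sum_{x\ne x'\in\mathfrak c}F(x,x')^2\,d\mathsf Q\lesssim\|F\|_2^2\,.
\end{equation}

The Poincar\'e inequality for Poisson processes~\cite[Theorem 18.7]{LP} states that $\Var Y\le\int\E(D_{\mathfrak c}Y)^2\,d\mathsf Q$ for a square-integrable functional $Y$.
Here $D_{\mathfrak c}Y$ is the change in $Y$ caused by adding $\mathfrak c$.
The first bound in~\eqref{e:var} follows from~\eqref{e:cluster} and the Cauchy--Schwarz inequality.
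For the second,
\[
D_{\mathfrak c}Y=\sum_{x\in\mathfrak c}\ \sum_{x'\in\cZ}\big(F(x,x')+F(x',x)\big)+\sum_{x\ne x'\in\mathfrak c}F(x,x')\,.
\]
For fixed $x$, the sum over $\cZ$ has mean zero, because the intensities are constant in time and $F$ integrates to zero.
By the first bound, its second moment is $O(\|F(x,\cdot)\|_2^2+\|F(\cdot,x)\|_2^2)$.
Now~\eqref{e:cluster} proves the claim.

For a matrix $A$, take $F((i,t),(j,s))=H^{-1}A_{ij}f^\circ(t-s)1_{W_k}(t)1_{W_k}(s)$.
For a vector $z$, apply the first bound to the function $H^{-1}z_i1_{W_k}(t)$.
We obtain
\begin{equation}\label{e:cov}
\Var\langle A,\hat C^{(k)}(f)\rangle_F\lesssim\frac{\|A\|_F^2\|f\|_2^2}T\,,\qquad\Var\langle z,\hat v^{(k)}\rangle\lesssim\frac{|z|^2}T\,.
\end{equation}

\step{3}
We compute the means.
Clearly $\E\hat v^{(k)}=v$.
Let $D=\operatorname{diag}(v)$.
Sort the pairs of points in a cluster by their last common ancestor.
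This shows that pairs of distinct points $(i,t),(j,s)$ of $\cZ$ have intensity $v_iv_j+\Gamma_{ij}(t-s)$, where
\[
\Gamma=\sum_{(k,l)\ne(0,0)}B^kD(B^\top)^l\ \psi^{*k}*\check\psi^{*l}\,.
\]
The entries of $B^kD(B^\top)^l$ are $O(b^{k+l}/N)$.
The function $\psi^{*k}*\check\psi^{*l}$ has integral $a^{k+l}$ and is bounded by $La^{k+l-1}$.
So $\|\Gamma_{ij}\|_1+\|\Gamma_{ij}\|_\infty\lesssim1/N$.
The filter removes the static term $v_iv_j$, and
\begin{equation}\label{e:mean}
\E\hat C^{(1)}_{ij}(f)=\int_{-H}^H\Big(1-\frac{|u|}H\Big)f^\circ(u)\Gamma_{ij}(u)\,du=\int f\,\Gamma_{ij}+O\Big(\frac{\|f\|_1}{NT}\Big)\,.
\end{equation}

\step{4}
We expand $v$ and $\ee^\top\Gamma\ee$.
Let $Y$ be a product of $k$ factors, each equal to $B=J+\Xi$ or to $B^\top$.
Expanding in $\Xi$ gives
\begin{equation}\label{e:words}
|Y\ee-\ee|\lesssim kb^kN^{-1/2}\,,\qquad|\ee^\top Y\ee-1|\lesssim k^2b^k\epsilon_G\,,
\end{equation}
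since each term with exactly one factor $\Xi$ or $\Xi^\top$ contributes $\ee^\top\Xi\ee$ to $\ee^\top Y\ee$.

Put $v'=v-\ell\one=a\ell(I-aB)^{-1}\Xi\one$ and $D'=\operatorname{diag}(v')$.
Then $|v'|\lesssim1$.
From $\bar v=\mu\sum_ka^k\ee^\top B^k\ee$ and $\Pi v=a\Pi\Xi v$ we get
\begin{equation}\label{e:v}
\bar v=\ell+O(\epsilon_G)\,,\qquad|\Pi v-a\ell y|\lesssim N^{-1/2}\,.
\end{equation}
Moreover $\ee^\top D'\ee=\bar v-\ell$, $|D'\ee|\lesssim N^{-1/2}$ and $\|D'\|\lesssim1$.
Together with~\eqref{e:words}, these give
\[
\ee^\top B^kD(B^\top)^l\ee=\ell+O\big((k+l)^2b^{k+l}\epsilon_G\big)\,,\qquad k+l\ge1\,.
\]
Summing over $k$ and $l$,
\begin{equation}\label{e:gamma}
\|\ee^\top\Gamma\ee-\ell\gamma\|_\infty\lesssim\epsilon_G\,,\qquad\gamma:=\sum_{(k,l)\ne(0,0)}\psi^{*k}*\check\psi^{*l}\,.
\end{equation}

\step{5}
Let $S=\int_0^1\Gamma$.
We show that
\begin{equation}\label{e:S}
\|\Pi S\Pi\|_F^2=a^2\ell^2\omega+\OP(1/N)\,.
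\end{equation}
We have $S=\sum c_{kl}B^k(\ell I+D')(B^\top)^l$, where $0\le c_{kl}\le a^{k+l}$, $c_{0l}=0$ and $c_{10}=a$.
The matrices $\Pi B=\Pi\Xi$, $B\Pi=\Xi\Pi$ and $B^\top\Pi=\Xi^\top\Pi$ have operator norm $O(N^{-1/2})$.
Since $B_{ij}\lesssim1/N$, we also have $\|B\|_F\lesssim1$ and $\|BD'\|_F\lesssim N^{-1/2}$.

Consider in $\Pi S\Pi$ the terms containing $\ell I$ with $k+l\ge3$, and the terms containing $D'$ with $k+l\ge2$.
By the bounds just listed, each has Frobenius norm $O(\varrho^{k+l}/N)$.
Therefore
\[
\|\Pi S\Pi-\Pi(a\ell\,\Xi+R)\Pi\|_F\lesssim\frac1N\,,\qquad R=a\,\Xi D'+\ell c_{20}\Xi^2+\ell c_{11}\Xi\Xi^\top\,,
\]
and $\|R\|_F\lesssim N^{-1/2}$.
The matrix $\Xi-\Pi\Xi\Pi$ has rank at most two, so its Frobenius norm is $O(N^{-1/2})$.
It is orthogonal to $\Pi\Xi\Pi$.
Thus
\[
\|\Pi S\Pi\|_F^2=a^2\ell^2\|\Xi\|_F^2+2a\ell\langle\Xi,R\rangle_F+O(1/N)\,.
\]

It remains to show that $\langle\Xi,R\rangle_F=\OP(1/N)$.
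Here we use the randomness of $G$.
First,
\[
\langle\Xi,\Xi D'\rangle_F=\omega(\bar v-\ell)+\sum_jv'_j\Big(\sum_i\Xi_{ij}^2-\frac\omega N\Big)\,.
\]
Each bracket in the last sum is centered with variance $O(N^{-3})$.
So the right side is $\OP(1/N)$, by~\eqref{e:v} and the Cauchy--Schwarz inequality.
Second,
\[
\langle\Xi,\Xi^2\rangle_F=\langle\Xi,\Xi\Xi^\top\rangle_F=\sum_{i,j,k}\Xi_{ij}\Xi_{ik}\Xi_{kj}\,.
\]
The terms with a repeated index contribute $O(1/N)$.
The others are centered and orthogonal, so their sum has variance $O(N^{-3})$.
With~\eqref{e:graph}, this proves~\eqref{e:S}.

\step{6}
Let $Y,Y'$ be i.i.d.\ vectors in dimension $d$, with mean of norm $O(1)$ and covariance $\Sigma$ such that $\|\Sigma\|\lesssim1/T$.
Then $\E\langle Y,Y'\rangle=|\E Y|^2$ and
\[
\Var\langle Y,Y'\rangle=2\langle\E Y,\Sigma\,\E Y\rangle+\tr\Sigma^2\lesssim\frac1T+\frac d{T^2}\,.
\]
By~\eqref{e:cov} and~\eqref{e:mean}, with $d=N$ and $d=N^2$,
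\[
\hat V_1=|\Pi v|^2+\OP\Big(\frac1{\sqrt T}+\frac{\sqrt N}T\Big)\,,\qquad
\hat V_2=\|\Pi S\Pi\|_F^2+\OP\Big(\frac1{\sqrt T}+\frac NT\Big)\,.
\]
The claims for $\hat V_1$ and $\hat V_2$ follow from~\eqref{e:graph}, \eqref{e:v} and~\eqref{e:S}.
The claim for $\hat\ell$ follows from~\eqref{e:cov} and~\eqref{e:v}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:a}]
We keep the notation of the previous proof.

\step{1}
The function $\gamma$ in~\eqref{e:gamma} is even, bounded and integrable.
Let $\cT f=f+\gamma*f$, restricted to $L^2(0,1)$.
The Fourier transform of $\delta_0+\gamma$ is $|1-\mathcal F\psi|^{-2}\ge1/4$.
So $\cT\ge1/4$, and the same is true on every subinterval.

The series defining $\gamma$ shows that $\cT\psi=\gamma$ on $(0,1)$.
With $w=\cT^{-1}1$ we obtain
\begin{equation}\label{e:a}
a=\langle\psi,\cT w\rangle=\int_0^1\gamma w\,.
\end{equation}
The function $w=1-\gamma*w$ is bounded.
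For $s\in(0,1)$, let $w_s=w(\cdot+s)-w$ on $(0,1-s)$.
Subtracting the equations for $w$ at $t+s$ and at $t$ gives
\[
w_s(t)+\int_0^{1-s}\gamma(t-u)w_s(u)\,du=O(s)\,.
\]
Hence $\|w_s\|_2\lesssim s$.
The orthogonal projection $w^n$ of $w$ on $\mathcal S_n$ thus satisfies
\[
\|w-w^n\|_2^2\le n\int_0^{1/n}\|w_s\|_2^2\,ds\lesssim n^{-2}\,.
\]

\step{2}
Note that $1/n\asymp N^{-1}+T^{-1/2}$.
Apply~\eqref{e:cov} with $A=J$, together with~\eqref{e:mean}, \eqref{e:gamma} and the bound on $\hat\ell$.
For any deterministic finite family $(g_k)$ of bounded functions supported in $[-1,1]$, this gives
\begin{equation}\label{e:family}
\sum_k\Big|\hat\gamma(g_k)-\int g_k\gamma\Big|^2=\OP(n^{-2})\sum_k\|g_k\|_2^2\,.
\end{equation}
Let $f_1,\dots,f_n$ be the orthonormal basis of $\mathcal S_n$ made of normalized indicators, so that $\|f_k\|_1=n^{-1/2}$.
Let $\cT_n$ be the compression of $\cT$ to $\mathcal S_n$.
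We use~\eqref{e:family} for the three families $(f_k*\check f_l)_{k,l}$, $(f_k*\check w^n)_k$ and $(f_k)_k$.
By Young's inequality,
\[
\|\hat\cT-\cT_n\|=\OP(n^{-1/2})\,,\qquad\|(\hat\cT-\cT_n)w^n\|_2=\OP(1/n)\,,
\]
and the linear functional $\hat\gamma$ has norm $\OP(1)$ on $\mathcal S_n$.

Since $\cT_n\ge1/4$, we have $\|\hat\cT^{-1}\|\le8$ with probability tending to one.
Also $\|\cT_nw^n-1\|_2\lesssim1/n$ by Step 1.
It follows that $\|\hat\cT^{-1}1-w^n\|_2=\OP(1/n)$, and so $\hat a=\hat\gamma(w^n)+\OP(1/n)$.
We conclude by~\eqref{e:family} for the single function $w^n$, and by~\eqref{e:a}.
\end{proof}

\subsection{Proof of Lemmas~\ref{l:omega} and~\ref{l:Phi}}

\begin{proof}[Proof of Lemma~\ref{l:omega}]
Let $T_0$ be defined by $m_{T_0}=2N^2$, so that $T_0\lesssim\log N$.
By Lemma~\ref{l:mf} and~\eqref{e:kunita}, we have $\|\bar Z_t/m_t-1\|_{L^q}\lesssim N^{-1/3}$ for $1\le t\le T_0$.
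In particular $\sigma\le T_0$ with overwhelming probability, which proves (1).

\step{1}
We derive an expansion for both remaining parts.
Let $(t_*,m_*)$ be $(T,m)$ in (2) and $(\sigma,N^2)$ in (3).
Doob's inequality gives $\sup_{t\le t_*}|M_t|=\OP(\sqrt{Nm_*})$.
Integrating~\eqref{e:B} gives $Z_t=\mu t\one+B(\psi*Z)_t+M_t$, where $(\psi*Z)_t=\int_0^t\psi(s)Z_{t-s}\,ds$.
Projecting, we find
\begin{align}
\Pi Z&=(\psi*\bar Z)\,y+\Pi\Xi(\psi*\Pi Z)+\Pi M\,,\label{e:PiZ}\\
\bar Z-\psi*\bar Z&=\mu t+\bar M+(\ee^\top\Xi\ee)\,\psi*\bar Z+N^{-1}\one^\top\Xi(\psi*\Pi Z)\,.\label{e:barZ}
\end{align}
Since $\bar Z$ is nondecreasing and $a\|\Xi\|\le1/2$, equation~\eqref{e:PiZ} gives the first of the bounds
\begin{equation}\label{e:sup}
\sup_{t\le t_*}|\Pi Z_t|=\OP\big(m_*+\sqrt{Nm_*}\big)\,,\qquad\sup_{t\le t_*}|\bar Z-\psi*\bar Z|(t)=\OP(\sqrt{m_*})\,.
\end{equation}
The second then follows from~\eqref{e:barZ}.
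Indeed, $|\bar M|\le|M|/\sqrt N$, $|N^{-1}\Xi^\top\one|\lesssim1/N$, and $\log N+m_*/N\lesssim\sqrt{m_*}$.
Returning to~\eqref{e:PiZ}, we obtain, in Euclidean norm,
\begin{equation}\label{e:first}
\Pi Z_{t_*}=\bar Z_{t_*}y+\Pi M_{t_*}+\OP\big(\sqrt{m_*}+m_*/\sqrt N\big)\,.
\end{equation}

\step{2}
For $t_*=\sigma$, \eqref{e:first} gives $\Pi Z_\sigma/N^2=y+\OP(N^{-1/2})$.
With~\eqref{e:graph} this proves (3).

For $t_*=T$, orthogonality gives $\langle y,M_T\rangle=\OP(\sqrt m)$ and $N\bar M_T^2=\OP(m)$.
Further, $\|M^i_t\|_{L^4}^2\lesssim m$ by~\eqref{e:kunita}, so
\[
|M_T|^2-N\bar Z_T=2\sum_i\int_0^TM^i_{t-}\,dM^i_t=\OP(\sqrt N\,m)\,.
\]
Squaring~\eqref{e:first} therefore yields
\[
|\Pi Z_T|^2-N\bar Z_T=\bar Z_T^2|y|^2+\OP\big(m^{3/2}+m^2/\sqrt N+\sqrt N\,m\big)\,.
\]
Divide by $\bar Z_T^2$, and use~\eqref{e:graph} and $m^{-1/2}\lesssim r_0$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Phi}]
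Write $x=p(1+s/\sqrt N)$, where $s$ is bounded.

\step{1}
Substitute~\eqref{e:PiZ} into itself and use~\eqref{e:sup} with $m_*=N^2$.
Both $\psi*\bar Z$ and $\psi^{*2}*\bar Z$ equal $N^2+\OP(N)$ at time $\sigma$.
Hence, in Euclidean norm,
\[
\Pi Z_\sigma=N^2(y+\Pi\Xi y)+\Pi M_\sigma+\OP(N)\,.
\]
Let $\zeta=Np\,\Xi y=Gy$, so that $|\zeta|\lesssim\sqrt N$.
Up to a term that does not depend on $j$,
\[
\frac{xZ^j_\sigma}N=\Big(1+\frac s{\sqrt N}\Big)(K_j+\zeta_j)+\frac{xM^j_\sigma}N+R_j\,,\qquad|R|=\OP(1)\,.
\]
The averages of $|R_j|$ and of $|\zeta_j|/\sqrt N$ are $\OP(N^{-1/2})$, and $K_j$ is an integer.
With $\beta=2\pi x/N$, it follows that
\begin{gather*}
\Phi(x)=\Big|\frac1N\sum_jz_je^{\ii\beta M^j_\sigma}\Big|+\OP(N^{-1/2})\,,\\
z_j=\exp\Big(2\pi\ii\Big(s\frac{K_j-Np}{\sqrt N}+\zeta_j\Big)\Big)\,.
\end{gather*}

\step{2}
We average out the martingale noise.
The processes
\[
Y^j_t=\exp\big(\ii\beta Z^j_t-(e^{\ii\beta}-1)\Lambda^j_t\big)
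\]
are orthogonal local martingales.
Let $\sigma_j$ be the minimum of $\sigma$ and the time at which $\Lambda^j$ reaches $2N^2$.
Up to $\sigma_j$ we have $|Y^j|\lesssim1$.
Since $z_j$ is a function of $G$,
\[
\frac1N\sum_jz_j(Y^j_{\sigma_j}-1)=\OP(N^{-1/2})\,.
\]
Next, $\Lambda_\sigma/N^2-\one=(\Pi Z_\sigma-M_\sigma)/N^2$ has norm $\OP(1)$.
So $\sigma_j=\sigma$ for all but $\OP(1)$ indices.
For those with $\sigma_j=\sigma$,
\[
e^{\ii\beta M^j_\sigma}=Y^j_\sigma\,e^{(e^{\ii\beta}-1-\ii\beta)\Lambda^j_\sigma}=Y^j_\sigma\,e^{-2\pi^2x^2}+O\big(|\Lambda^j_\sigma/N^2-1|+N^{-1}\big)\,.
\]
We conclude that $\Phi(x)=e^{-2\pi^2p^2}|\bar z|+\OP(N^{-1/2})$.

\step{3}
We now condition only on the degrees $K_1,\dots,K_N$, which determine $y$.
The rows of $G$ are then independent, and $\zeta_j$ is the sum of a simple random sample of size $K_j$ from $y_1,\dots,y_N$.
It is centered and has variance
\[
s_j^2=\frac{K_j(N-K_j)}{N(N-1)}|y|^2\,.
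\]
For $2<K_j<N-1$, Goldstein's bound for simple random sampling~\cite{Gol} shows that the Wasserstein-$1$ distance from $\zeta_j$ to $\mathcal N(0,s_j^2)$ is at most $Cs_j^{-2}\sum_i|y_i|^3$, with $C$ universal.

With probability tending to one, all $s_j^2$ are bounded below by a positive constant.
By~\eqref{e:graph}, the average of $|s_j^2-(1-p)^2|$ is $\OP(N^{-1/2})$.
Conditional independence and~\eqref{e:graph} thus give
\[
\bar z=e^{-2\pi^2(1-p)^2}\frac1N\sum_j\exp\Big(2\pi\ii s\frac{K_j-Np}{\sqrt N}\Big)+\OP(N^{-1/2})\,.
\]
The $K_j$ are i.i.d.\ binomial, so the last average is $e^{-2\pi^2s^2p(1-p)}+\OP(N^{-1/2})$.
Finally, $s^2p(1-p)=\omega N(x-p)^2$.
The resulting leading term of $\Phi(x)$ is bounded below, and we may take logarithms.
\end{proof}

\section{Proofs for Section~\ref{s:minimax}}\label{s:proof-lower}

Throughout this section we are in one of the three cases of Lemma~\ref{l:step}.
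We put $p'=p-1/N$ and $\eta=\sqrt m/N\le1$.

\subsection{Change of measure}

Take independent unit-rate Poisson processes on $[0,T]$ as the reference law.
By Jacod's formula~\cite{Jac}, $\P_B$ has density $\prod_i\mathcal L_i(B_i)$, where $B_i$ is the $i$-th row of $B$ and
\[
\mathcal L_i(B_i)=\exp\Big(\int_0^T\log(\mu+B_i\cdot X_t)\,dZ^i_t-\int_0^T(\mu+B_i\cdot X_t-1)\,dt\Big)\,.
\]
The likelihood thus factorizes over the rows, although the processes are dependent.

For $\xi\in\mathbb C^N$, write $\xi\cdot X=\sum_j\xi_jX^j$ and define under $\P_B$
\[
U^i_\xi(t)=\int_0^t\frac{\xi\cdot X_s}{N\lambda^i_s}\,dM^i_s\,,\qquad\langle U^i_\xi\rangle_t=\int_0^t\frac{|\xi\cdot X_s|^2}{N^2\lambda^i_s}\,ds\,.
\]
The stochastic exponential of $U^i_\xi$ is
\[
\cE^i_\xi(t)=\exp\Big(-\frac1N\int_0^t\xi\cdot X_s\,ds\Big)\prod_{s\le t,\ \Delta Z^i_s=1}\Big(1+\frac{\xi\cdot X_s}{N\lambda^i_s}\Big)\,.
\]
It is an entire function of $\xi$.
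If $B_i+\xi/N$ has nonnegative entries, then $\cE^i_\xi$ is a nonnegative martingale and $\cE^i_\xi(T)=\mathcal L_i(B_i+\xi/N)/\mathcal L_i(B_i)$.
We localize with the next lemma, which is proved in Appendix~\ref{s:technical}.

\begin{lemma}\label{l:stop}
Let $B$ be regular.
There is a stopping time $\tau\le T$, equal to $T$ with overwhelming $\P_B$-probability, such that the following hold for all $i,j,l$.
\begin{enumerate}
\item $\langle U^i_{e_j}\rangle_\tau\lesssim\eta^2$.
\item In the subcritical case, $|X_t|^2\lesssim N$ for all $t\le\tau$.
\item In the supercritical case, $\langle U^i_{e_j-e_l}\rangle_\tau\le1/N$.
\end{enumerate}
\end{lemma}

Fix $i$, and let $[\xi]$ be the essential supremum of $\langle U^i_\xi\rangle_\tau^{1/2}$.
This is a seminorm, and $[\xi]\lesssim\eta|\xi|_1$.
By It\^o's formula, $|\cE^i_\xi|^2\exp(-\langle U^i_\xi\rangle)$ is a nonnegative local martingale.
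So $\cE^i_\xi(\cdot\wedge\tau)$ is a square-integrable martingale, and
\begin{equation}\label{e:L2}
\|\cE^i_\xi(\tau)-1\|_{L^2}^2\le e^{[\xi]^2}-1\,.
\end{equation}

Let $\pi_p$ be the law of a row of $G$, a probability on $\{0,1\}^N$.
Let $Q(g,g')$ be a real kernel on $\{0,1\}^N$, possibly signed, with $\sum_{g'}Q(g,g')=1$ and $\sum_{g'}|Q(g,g')|\lesssim1$.
Define
\[
\nu=\pi_pQ\,,\qquad\chi=\|\nu/\pi_{p'}-1\|_{L^2(\pi_{p'})}\,,\qquad\xi=\xi(g,g')=\frac{g'}{p'}-\frac gp\,.
\]
When $B_i=g/(Np)$, put $\bar\cE^i=\sum_{g'}Q(g,g')\cE^i_\xi$.
The comparison of the two mixtures reduces to an estimate for one row.

\begin{lemma}\label{l:compare}
Suppose that there is a function $\rho$ such that, whenever $B$ is regular and $B_i=g/(Np)$, we have under $\P_B$
\[
\|\bar\cE^i(\tau)-1\|_{L^2}\le\rho(g)\,,\qquad\sum_{g'}|Q(g,g')|\,\|\cE^i_\xi(\tau)\|_{L^2}\lesssim1\,.
\]
Then $\TV(\vartheta,\vartheta')\lesssim\sqrt N\big(\chi+\|\rho\|_{L^2(\pi_p)}\big)+N^{-2}$.
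\end{lemma}

\begin{proof}
The two densities are $\prod_if_i$ and $\prod_if'_i$, where $f_i=\sum_g\pi_p(g)\mathcal L_i(g/(Np))$ and $f'_i$ is defined in the same way with $p'$.
For $s\in(0,1)$, put
\[
F_s=\prod_i\big((1-s)f_i+sf'_i\big)\,.
\]
This is the density of the following model.
Independently, each row is labelled \emph{new} with probability $s$ and \emph{old} otherwise.
An old row is $B_i=G_i/(Np)$ with $G_i\sim\pi_p$.
A new row is $B_i=G_i/(Np')$ with $G_i\sim\pi_{p'}$.

By the definition of $\nu$,
\[
f'_i-f_i=\sum_g(\pi_{p'}-\nu)(g)\,\mathcal L_i\Big(\frac g{Np'}\Big)+\sum_g\pi_p(g)\,\mathcal L_i\Big(\frac g{Np}\Big)\big(\bar\cE^i(T)-1\big)\,.
\]
Differentiate the product $F_s$ and insert this identity.
With expectations taken in the model just described,
\[
\|\partial_sF_s\|_{L^1}\le\frac1s\,\E\Big|\sum_{i\text{ new}}\Big(1-\frac\nu{\pi_{p'}}(G_i)\Big)\Big|+\frac1{1-s}\,\E\Big|\sum_{i\text{ old}}\big(\bar\cE^i(T)-1\big)\Big|\,.
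\]
Given the labels, the first sum has independent centered terms.
So the first term on the right is at most $\chi\sqrt{N/s}$.

For the second, condition on the labels and let $N_o$ be the number of old rows.
The matrix $B$ is regular with overwhelming probability, and $\E_B|\bar\cE^i(T)|\lesssim1$ for every $B$.
For regular $B$,
\[
\E_B|\cE^i_\xi(T)-\cE^i_\xi(\tau)|\le2\,\E_B\big[\cE^i_\xi(\tau);\,\tau<T\big]\le2\|\cE^i_\xi(\tau)\|_{L^2}\,\P_B(\tau<T)^{1/2}\,.
\]
At a cost of $O(N_oN^{-3})$, we may thus restrict to regular $B$ and replace $T$ by $\tau$.
The stopped martingales $\bar\cE^i-1$ are integrals against different $M^i$, so they are orthogonal.
What remains is therefore at most $\sqrt{N_o}\,\|\rho\|_{L^2(\pi_p)}$.
Averaging over the labels gives
\[
\|\partial_sF_s\|_{L^1}\lesssim\sqrt{\frac Ns}\,\chi+\sqrt{\frac N{1-s}}\,\|\rho\|_{L^2(\pi_p)}+N^{-2}\,,
\]
and we integrate over $s$.
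\end{proof}

\subsection{Proof of Lemma~\ref{l:step}}

We fix a regular $B$ with $B_i=g/(Np)$ and drop the index $i$ from $U$ and $\cE$.
Let $K=|g|_1$, so that $K\asymp N$, and let $\kappa=K/(Np)$.

\begin{proof}[Proof of Lemma~\ref{l:step}(1)]
Let $Q$ delete each of the $K$ ones of $g$ independently, with probability $1-p'/p=1/(Np)$.
Then $\nu=\pi_{p'}$, so $\chi=0$.
Also $\sum_{g'}Q(g,g')\xi=0$, and therefore
\[
\bar\cE-1=\sum_{g'}Q(g,g')\,(\cE_\xi-1-U_\xi)\,,\qquad\cE_\xi-1-U_\xi=\int(\cE_\xi(s-)-1)\,dU_\xi(s)\,.
\]
By Doob's inequality and~\eqref{e:L2}, the last integral at time $\tau$ has $L^2$ norm at most $2[\xi]^2e^{[\xi]^2/2}$.

If $d$ ones are deleted, then $[\xi]^2\lesssim(1+d)^2\eta^2\lesssim1+d$, because $d\le N$ and $\eta^2\le1/N$.
The number $d$ is binomial with bounded mean, so each of its exponential moments is bounded.
Lemma~\ref{l:compare} applies with $\rho\lesssim\eta^2$, and $\sqrt N\eta^2=mN^{-3/2}$.
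\end{proof}

For $m\ge N$, independent deletion perturbs the sum of the row too much, and we use a signed kernel instead.
Fix an integer $k\ge1$, and let $\sw_0,\dots,\sw_k$ be the Lagrange polynomials of the nodes $0,\dots,k$.
They satisfy
\begin{equation}\label{e:lagrange}
\sum_d\sw_d(\kappa)=1\,,\qquad\sum_d\sw_d(\kappa)(\kappa-d)^j=0\quad(1\le j\le k)\,.
\end{equation}
For $\kappa\in[0,L]$ they are bounded, and $|\sw_d(\kappa)|\lesssim|\kappa-1|$ when $d\ne1$.

With weight $\sw_d(\kappa)$, let $Q$ delete a uniformly chosen set $S$ of $d$ ones of $g$.
For rows with fewer than $k$ ones, which do not occur in a regular matrix, let $Q$ leave $g$ unchanged.

\begin{lemma}\label{l:chi}
For this kernel, $\chi\lesssim1/N$, with a constant depending on $L$ and $k$.
\end{lemma}

The proof is in Appendix~\ref{s:technical}.
Let $\mathrm E_S$ denote the average over $S$ for fixed $d$, and let $\one_S=\sum_{j\in S}e_j$.
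Since $1/p'-1/p=\kappa/(Kp')$, we have
\begin{equation}\label{e:xi}
\xi=\frac1{p'}\Big(\frac\kappa Kg-\one_S\Big)\,,\qquad\mathrm E_S\,\xi=(\kappa-d)\frac g{Kp'}\,,\qquad\xi\cdot\one=\frac{\kappa-d}{p'}\,.
\end{equation}
In particular $|\xi|_1\lesssim1$, so~\eqref{e:L2} gives
\begin{equation}\label{e:eta}
\|\cE_\xi(\tau)-1\|_{L^2}\lesssim\eta\,.
\end{equation}
This verifies the second hypothesis of Lemma~\ref{l:compare}.
It remains to find $\rho$.

\begin{proof}[Proof of Lemma~\ref{l:step}(2)]
Take $k=1$.

\step{1}
By~\eqref{e:lagrange} and~\eqref{e:xi}, we have $\sum_{g'}Q(g,g')\xi=0$.
Consider the $\R^N$-valued martingale
\[
A_t=\sum_{g'}Q(g,g')\,\xi\,\cE_\xi(t\wedge\tau)=\sum_{g'}Q(g,g')\,\xi\,\big(\cE_\xi(t\wedge\tau)-1\big)\,,
\]
with $A_t=0$ for $t\le0$.
Then $\bar\cE(\tau)-1=\int_0^\tau(N\lambda^i_t)^{-1}A_{t-}\cdot X_t\,dM^i_t$, and so
\begin{equation}\label{e:iso}
\|\bar\cE(\tau)-1\|_{L^2}^2\le\frac1{\mu N^2}\,\E\int_0^\tau(A_t\cdot X_t)^2\,dt\,.
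\end{equation}
We have $\mathrm E_S|\xi_j|\lesssim1/N$ for each $j$, and $\sum_d|\sw_d(\kappa)|\,|\kappa-d|\lesssim|\kappa-1|$.
Hence~\eqref{e:eta} and Minkowski's inequality give
\begin{equation}\label{e:A}
\E|A_t|^2\lesssim\frac{\eta^2}N\,,\qquad\E(A_t\cdot\one)^2\lesssim(\kappa-1)^2\eta^2\,.
\end{equation}

\step{2}
For $t\le\tau$, write
\[
X_t=\int_0^t\psi(t-s)\lambda_s\,ds+Y_t\,,\qquad Y_t=\int_{[0,t)}\psi(t-s)\,dM_{s\wedge\tau}\,.
\]
For $s\le\tau$ we have $\lambda_s=(\mu+\bar X_s)\one+\Xi X_s$.
By Lemma~\ref{l:stop}(2), both $\bar X_s$ and $|\Xi X_s|$ are $O(1)$.
It follows that $\lambda^j_s\lesssim1$, that $|Y_t|^2\lesssim N$, and that
\[
(A_t\cdot X_t)^2\lesssim(A_t\cdot\one)^2+|A_t|^2+(A_{t-1}\cdot Y_t)^2+N|A_t-A_{t-1}|^2\,,\qquad t\le\tau\,.
\]
The integral $Y_t$ involves only times $s\ge t-1$.
Since the $M^j$ are orthogonal, we get $\E(A_{t-1}\cdot Y_t)^2\lesssim\E|A_{t-1}|^2$.
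Since $A$ is a martingale,
\[
\int_0^T\E|A_t-A_{t-1}|^2\,dt=\int_0^T\big(\E|A_t|^2-\E|A_{t-1}|^2\big)\,dt\le\E|A_T|^2\,.
\]
Insert these bounds and~\eqref{e:A} into~\eqref{e:iso}, and recall that $T\asymp N^2\eta^2$.
We find that we may take
\[
\rho(g)^2\lesssim\Big((\kappa-1)^2+\frac1N\Big)\eta^4+\frac1{N^2}\,.
\]
Under $\pi_p$, the mean of $(\kappa-1)^2$ is $\omega/N$.
Lemmas~\ref{l:compare} and~\ref{l:chi} now give $\TV\lesssim\eta^2+N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step}(3)]
Take $k=\lceil2/\varepsilon\rceil$, so that $\eta^{k+1}\le1/N$.
We use the following consequence of~\eqref{e:L2}, Cauchy's formula on the circle $|z|=R$, and Minkowski's inequality.
If $[\xi_0]+R[\xi_1]\lesssim1$, then the $j$-th Taylor coefficient of $z\mapsto\cE_{\xi_0+z\xi_1}(\tau)$ has $L^2$ norm $O(R^{-j})$, uniformly in $j$.

\step{1}
Fix $d$, and write $\xi=\xi_0+\xi_1$ with $\xi_0=\mathrm E_S\,\xi$.
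By~\eqref{e:xi}, we have $\xi_1\cdot\one=0$ and $|\xi_1|_1\lesssim1$.
So $\xi_1$ is a combination of differences $e_j-e_l$ with bounded total weight.
Lemma~\ref{l:stop}(3) gives $[\xi_1]\lesssim N^{-1/2}$, and we may take $R=\sqrt N$.
The first Taylor coefficient is linear in $\xi_1$, so its average over $S$ vanishes.
Therefore
\[
\|\mathrm E_S\,\cE_\xi(\tau)-F(\kappa-d)\|_{L^2}\lesssim\frac1N\,,\qquad F(z):=\cE_{zg/(Kp')}(\tau)\,.
\]

\step{2}
Since $[g/(Kp')]\lesssim\eta$, the $j$-th Taylor coefficient of $F$ has $L^2$ norm $O(\eta^j)$.
By~\eqref{e:lagrange}, the terms of orders $1,\dots,k$ cancel in $\sum_d\sw_d(\kappa)F(\kappa-d)$.
As $F(0)=1$ and $\eta\le N^{-\varepsilon/2}$, we obtain
\[
\|\bar\cE(\tau)-1\|_{L^2}\lesssim\frac1N+\eta^{k+1}\lesssim\frac1N\,.
\]
Lemmas~\ref{l:compare} and~\ref{l:chi} give $\TV\lesssim N^{-1/2}$.
\end{proof}

\appendix

\section{Intuition for the rates}\label{s:intuition}

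This appendix is informal and is not used in the proofs.

Once $\psi$ is fixed, the weights $G_{ij}/p$ have mean $1$ and variance $\omega$.
Estimating $p$ amounts to estimating this variance.
From $d$ independent signals of unit size, each seen with noise of variance $s^2$, a variance can be estimated with error $(1+s^2)/\sqrt d$.

The event counts show the $N$ standardized degrees with noise variance $N/m$.
This gives~\eqref{e:DF}.
In the subcritical case the filtered covariances also show the $N^2$ individual edges, with noise variance $N^2/m$.
This gives $N/m+1/N$.
It improves on~\eqref{e:DF} as soon as $m\gg N^{3/2}$, although no single edge can be detected until $m$ is of order $N^2$.

In the supercritical case the horizon is only of order $\log m$, and the individual edges stay hidden.
However, when $m$ reaches $N^2$ the degrees are seen with noise of order one.
The normalized counts $Z^i/\bar Z$ then keep a trace of a lattice with spacing $1/(Np)$.
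The statistic $\Phi$ measures this spacing, which a Gaussian approximation of the degrees discards.

\section{Proofs of technical lemmas}\label{s:technical}

\begin{proof}[Proof of Lemma~\ref{l:mf}]
For $0\le b\le1+2/\log N$, let $R_b=\sum_{k\ge1}b^k\psi^{*k}$ and $h_b(t)=\mu+\mu\int_0^tR_b$.
Then $h=h_1$ is nondecreasing.

\step{1}
On $[0,1]$ we have $R_b\le bLe^{bL}$.
For $t>1$ we have $R_b(t)=b\int_0^1\psi(s)R_b(t-s)\,ds$.
By comparison, $R_b(t)\lesssim e^{\beta t}$ for any bounded $\beta$ such that $b\int e^{-\beta s}\psi(s)\,ds\le1$.

In the subcritical case we may take for $\beta$ a negative constant, and $h_b\asymp1$.

In the supercritical case, $\log(1+1/L)\le\alpha\le L$.
Taking $b=1$ and $\beta=\alpha$ gives $h(t)\lesssim e^{\alpha t}$.
Comparison in~\eqref{e:h} gives $h(t)\ge\mu e^{\alpha(t-1)}$.
So $m\le2N^2$ implies $T\lesssim\log N$.
Since $\int s\psi(s)\,ds\ge1/(2L)$, we may take $\beta=\alpha+C/\log N$ for all $b$ in our range.
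Then $R_b(t)\lesssim e^{\alpha t}$ for $t\le T$.

In both cases we obtain, for $t\le T$ and $q\ge2$,
\begin{equation}\label{e:Rb}
h_b(t)\lesssim h(t)\,,\qquad\int_0^tR_b(t-s)^qh(s)\,ds\lesssim h(t)^q\,.
\end{equation}

\step{2}
Iterating~\eqref{e:B} gives
\[
\lambda_t=\mu\one+\mu\int_0^tR(s)\one\,ds+\int_{[0,t)}R(t-s)\,dM_s\,,\qquad R=\sum_{k\ge1}B^k\psi^{*k}\,.
\]
So $\E\lambda^i_t$ lies between $h_{1-\delta_N}(t)$ and $h_{1+\delta_N}(t)$, as does $h(t)$.
The function $b\mapsto h_b(t)$ is positive, nondecreasing and convex.
Hence
\[
h_{1+\delta_N}-h_{1-\delta_N}\le2\delta_N(\log N)\,h_{1+\delta_N+1/\log N}\lesssim hN^{-1/2}\log^2N\,.
\]

Next, $0\le R_{ij}\lesssim R_{1+\delta_N}/N$.
Suppose that $\|\lambda^j_s\|_{L^{q/2}}\lesssim h(s)$ for all $j$ and $s\le T$, which we know for $q=2$.
Then~\eqref{e:kunita} and~\eqref{e:Rb} give
\[
\E|\lambda^i_t-\E\lambda^i_t|^q\lesssim(N^{-q/2}+N^{1-q})\,h(t)^q\,.
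\]
Induction over $q=2,4,8,\dots$ proves the first bound of the lemma.

That bound shows that $\lambda^i_t\ge h(t)/2$ with overwhelming probability.
Since $\lambda^i_t\ge\mu$ and $h(t)\lesssim N^2$, the second bound follows.
The third follows from the first, from~\eqref{e:kunita}, and from
\[
X^i_t-(h(t)-\mu)=\int_0^t\psi(t-s)(\lambda^i_s-h(s))\,ds+\int_{[0,t)}\psi(t-s)\,dM^i_s\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stop}]
We treat the two cases separately.

\step{1}
In the subcritical case, $\sqrt N\lesssim T\lesssim N^2$.
Let $I_k=(k-1,k]\cap(0,T]$.
Write $Z^j(I_k)$, $M^j(I_k)$ and $\Lambda^j(I_k)$ for the increments over $I_k$.
Then
\[
Z^j(I_k)^2\le2\big(M^j(I_k)^2-\Lambda^j(I_k)\big)+2\Lambda^j(I_k)+2\Lambda^j(I_k)^2\,.
\]
By Lemma~\ref{l:mf}, all the $\Lambda^j(I_k)$ are $O(1)$ with overwhelming probability.
Moreover,
\[
M^j(I_k)^2-\Lambda^j(I_k)=\int_{I_k}\big(2(M^j_{t-}-M^j_{k-1})+1\big)\,dM^j_t\,,
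\]
and the integrand is bounded in every $L^q$.
By~\eqref{e:kunita}, a sum of these integrals over any $d$ pairs $(j,k)$ is $O(\sqrt d)$ in $L^q$.
Thus, for a suitable $C$ and with overwhelming probability,
\[
\sum_jZ^j(I_k)^2\le CN\quad\text{for all }k\,,\qquad\sum_kZ^j(I_k)^2\le CT\quad\text{for all }j\,.
\]
Let $\tau$ be the first time at which the counts accumulated so far violate one of these inequalities, or $T$ if there is no such time.
For $t\in I_k$, the variable $X^j_t$ is at most $L$ times the number of jumps of $Z^j$ in $I_{k-1}\cup I_k$ strictly before $t$.
This gives (2).
It also gives $\int_0^\tau(X^j_t)^2\,dt\lesssim T$, and (1) follows because $\lambda^i\ge\mu$.

\step{2}
In the supercritical case, $T\lesssim\log N$ and $\sqrt N\le m\le N^{2-\varepsilon}$.
Lemma~\ref{l:mf} and H\"older's inequality give
\[
\big\|\langle U^i_{e_j-e_l}\rangle_T\big\|_{L^q}\lesssim\frac{T+mN^{-1}\log^4N}{N^2}\lesssim N^{-\varepsilon/3}\min\{\eta^2,1/N\}\,.
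\]
Also $\langle U^i_{B_i}\rangle_T\le\Lambda^i_T/N^2$, because $B_i\cdot X\le\lambda^i$.
So with overwhelming probability, for all $i,j,l$,
\[
\langle U^i_{e_j-e_l}\rangle_T<\min\{\eta^2,1/N\}\,,\qquad\langle U^i_{B_i}\rangle_T<2\eta^2\,.
\]
These brackets are continuous in time.
Let $\tau$ be the first time at which one of them reaches its bound, or $T$ if there is no such time.
Then (3) holds.
The vector $e_j$ is the sum of $B_i/|B_i|_1$ and a convex combination of the vectors $e_j-e_l$.
This gives (1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:chi}]
Both $\nu$ and $\pi_{p'}$ are exchangeable, so their ratio depends only on the number $K$ of ones.
Let $b_p(K)$ denote the binomial weights, with $b_p(K)=0$ for $K>N$.
For $K\ge k$ the ratio is
\[
\varkappa(K)=\frac1{b_{p'}(K)}\sum_{d=0}^k\sw_d\Big(\frac{K+d}{Np}\Big)\,b_p(K+d)\,.
\]
Write $K=N(p'+x)$, so that $K+1=N(p+x)$.

First let $|x|\le1/(4L)$.
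Then
\begin{align*}
\log\frac{b_p(K+1)}{b_{p'}(K)}&=\Big\{\log\frac{1-p'-x}{1-p}-\log\frac{p+x}p\Big\}\\
&\quad+\Big\{N(p'+x)\log\frac p{p'}+N(1-p'-x)\log\frac{1-p}{1-p'}\Big\}\,.
\end{align*}
The first bracket is $-x/(p(1-p))+O(x^2+1/N)$, and the second is $x/(p(1-p))+O(1/N)$.
So $b_p(K+1)/b_{p'}(K)=1+O(x^2+1/N)$.

Next, $b_p(K+d)/b_p(K+1)=1+O(|x|+1/N)$, and this ratio is exactly $1$ for $d=1$.
The weights in $\varkappa(K)$ equal $\sw_d(1+x/p)+O(1/N)$.
The numbers $\sw_d(1+x/p)$ add up to one, and they are $O(|x|)$ for $d\ne1$.
Altogether,
\[
\varkappa(K)=1+O(x^2+1/N)\,.
\]
Under $\pi_{p'}$, the mean of $(x^2+1/N)^2$ is $O(N^{-2})$.

For every $K$ we have $b_p(K+d)\lesssim N^db_p(K)\lesssim N^db_{p'}(K)$.
Hence $|\nu/\pi_{p'}|\lesssim N^k$ everywhere, including for $K<k$.
The event $|x|>1/(4L)$ has exponentially small probability, so it contributes $O(N^{-2})$ to $\chi^2$ as well.
\end{proof}

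\section{Kernels with unbounded support}\label{s:unbounded}

In the subcritical case, \cite{DF} assumes a moment condition on $\varphi$ instead of a bounded support.
The improvement over~\eqref{e:DF} persists under that condition for bounded kernels, with a loss of the same kind as in~\cite{DF}.

\begin{proposition}\label{p:unbounded}
Fix $\mu>0$, $p\in(0,1)$ and a bounded $\varphi\ge0$ with $0<a<1$ and $\int t^q\varphi(t)\,dt<\infty$ for some $q>3$.
For $N\le T\le N^2$ there is an estimator, which uses only $q$ and the data, such that
\[
\hat p-p=\OP\big(NT^{-1+2/(q+1)}\big)\,.
\]
Here the constants may depend on $\mu$, $p$, $\varphi$ and $q$.
\end{proposition}

\begin{proof}
Let $\Delta=T^{1/(q+1)}$, and define $\hat V_2$ with $1_{(0,\Delta]}$ in place of $1_{(0,1]}$.
We follow the proof of Lemma~\ref{l:V}, with $L$ large enough for the given parameters.
There are four changes.
\begin{enumerate}
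\item In Step 1, a sum of $k$ delays with density $\psi/a$ exceeds $H$ with probability $O(k^qH^{-q})$.
So the expected number of discrepancies is $O(NH^{1-q})=o(1)$.
\item Step 2 does not use the support of $\psi$. In~\eqref{e:cov} we now have $\|f\|_2^2=\Delta$.
\item In~\eqref{e:mean}, we have $|(1-|u|/H)f^\circ(u)-f(u)|\lesssim\Delta/H$ on $(-H,H)$.
So the error is $O(\Delta/(NT))$.
\item In Step 5, $c_{10}=a+O(\Delta^{-q})$.
\end{enumerate}
Since $T\le N^2$, Step 6 gives $\hat V_2=a^2\ell^2\omega+\OP(N\Delta/T)$.

Theorem 3 of~\cite{DF}, used with $t=T/2$, provides statistics
\begin{align*}
\hat\ell&=\ell+\OP\big(N^{-1}+(NT)^{-1/2}+T^{-q}\big)\,,\\
\hat W&=\ell(1-a)^{-2}+\OP\big(N^{-1}+NT^{-2}+T^{-1/2+2/(q+1)}\big)\,.
\end{align*}
For $N\le T\le N^2$, all these errors are $O(NT^{-1+2/(q+1)})$.
Put $\hat a=1-(\hat\ell/\hat W)^{1/2}$, and insert $\hat a$, $\hat\ell$ and $\hat V_2$ into the formula for $\hat p_-$.
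\end{proof}

\end{document}
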